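\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Core}{{core}}
\DeclareMathOperator{\lcm}{{lcm}}

\begin{document}

\title[A short proof of a Jordan--H\"older theorem]
{A short proof of the Jordan--H\"older theorem for $G$-sets with
two cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kuperberg and Zieve proved that, if a finite transitive permutation
group has an element with at most two cycles, then all maximal chains
of subgroups above a point stabilizer have the same multiset of
indices.  We give a one-page proof.  It finds a single minimal
overgroup of the stabilizer which permutes with all the others, and so
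avoids the dihedral exception which earlier proofs have to analyze.
We also give short proofs of the accompanying results on pairs of
maximal subgroups and on quasi-Hamiltonian subgroups.
\end{abstract}

\maketitle


\section{Introduction}

The Jordan--H\"older theorem becomes false when composition series are
replaced by maximal chains of arbitrary subgroups.  Jordan claimed such
a statement in 1870 \cite[\S 51]{J} and withdrew it two years later
\cite{J2}; it fails already for $A_4$.  Following Kuperberg and Zieve
\cite{KZ}, we give his name to the situation in which it does hold.

\begin{definition}
For a subgroup $H$ of finite index in a group $G$, the pair $(G,H)$ has
the \emph{Jordan property} if the multiset of indices $[A_i:A_{i-1}]$
is the same for all maximal chains of groups $H=A_0<A_1<\dots<A_r=G$.
In particular, all these chains then have the same length.
\end{definition}

Write $G/H$ for the $G$-set of left cosets of $H$.  Ritt \cite{Ritt}
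obtained the Jordan property when a cyclic subgroup of $G$ is
transitive on $G/H$, and M\"uller \cite{M} when an abelian subgroup is
transitive.  Kuperberg and Zieve extended Ritt's theorem in two
directions.  The first concerns \emph{quasi-Hamiltonian} groups, those
in which any two subgroups $X,Y$ \emph{permute}, in the sense that
$XY=YX$.

\begin{prop}[Kuperberg--Zieve]\label{quasi}
If $G=HI$, where $H$ is a subgroup and $I$ is a finite
quasi-Hamiltonian subgroup, then $(G,H)$ has the Jordan property.
\end{prop}

The second is the main theorem of \cite{KZ}, and our purpose is to give
a simpler proof of it.

\begin{thm}[Kuperberg--Zieve]\label{main}
Let $H$ be a subgroup of finite index in a group $G$.  If some element
of $G$ has at most two cycles on $G/H$, then $(G,H)$ has the Jordan
property.
\end{thm}

The hypothesis in \cite{KZ} is that $G=IH\cup IxH$ for a finite cyclic
subgroup $I$ and some $x\in G$.  In that case $G/H$ is finite, and a
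generator of $I$ has at most two cycles on it.

Call a subgroup $A$ of $G$ a \emph{cover} of $H$ if $H$ is a maximal
subgroup of $A$.  We deduce Theorem~\ref{main} by induction from the
following statement.

\begin{prop}\label{key}
Under the hypotheses of Theorem~\ref{main}, if $H\ne G$ then some cover
of $H$ permutes with every cover of $H$.
\end{prop}

In \cite{KZ}, Theorem~\ref{main} is derived instead from a description
of all pairs of maximal subgroups.  We do not need this description,
but it too has a short proof, which we include.  Here $\Core_G(H)$
denotes the largest normal subgroup of $G$ inside $H$, that is, the
kernel of the action on $G/H$.

\begin{thm}[Kuperberg--Zieve]\label{pairs}
Let $G$ be a transitive permutation group on a finite set, containing
an element with at most two cycles.  Let $A\ne B$ be maximal subgroups
of $G$ such that $H:=A\cap B$ contains a point stabilizer.  Then either
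\begin{enumerate}
\item[(\ref{pairs}.1)] $G=AB$, and $H$ is maximal in $A$ and in $B$; or
\item[(\ref{pairs}.2)] $G/\Core_G(H)$ is dihedral of order twice a
prime, and the images of $A$ and $B$ in this group have order $2$.
\end{enumerate}
\end{thm}

Theorem~\ref{main} grew out of the study of functional decomposition.
It implies that the degrees in a complete decomposition of a complex
Laurent polynomial are unique up to order, as Zieve \cite{Z} and
Pakovich \cite{P} had shown geometrically.  We know of two earlier
group-theoretic treatments.  The proof in \cite{KZ} works with pairs of
invariant partitions, and is divided into cases according to the number
and the lengths of the cycles on the two quotients.\footnote{A version
of \cite{KZ} with R.~Lyons as a third author is listed on Zieve's web
page.  We have seen only the two-author text.}  The closest work to
ours is by Muzychuk and Pakovich \cite{MP}.  They show that the lattice
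of groups between $H$ and $G$ is lower semimodular, and is modular
unless it contains the subgroup lattice of a dihedral group.  When the
two cycles have different lengths, they also match up the primitive
groups attached to the steps of two maximal chains.

One ingredient of our proof is due to Muzychuk and Pakovich:
Lemma~\ref{core} is a weak form of their results in \cite[\S 2.3]{MP},
by which every block system is within index $2$ of the orbit partition
of a normal subgroup.  They obtain this by listing the possible blocks
and computing orbit lengths.  For the weak form it is enough to compare
the orders of two permutations.  The main saving comes afterwards.
Both \cite{KZ} and \cite{MP} must understand the pairs of subgroups
which fail to permute, and this leads them to dihedral groups.  We need
only one good cover, and when Lemma~\ref{core} does not supply it, the
center of a $2$-group does.  The proof of Theorem~\ref{main} thus
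involves no dihedral groups, no semimodularity, and no distinction
between equal and unequal cycle lengths.  It also runs along ascending
chains, a route left open in a remark at the end of \cite[\S 5]{KZ}.

Section~\ref{secdiamond} contains the induction, and
Section~\ref{secquasi} applies it to Proposition~\ref{quasi}.
Section~\ref{sectwo} proves Proposition~\ref{key} and
Theorem~\ref{main}; the whole proof of that theorem consists of
Sections~\ref{secdiamond} and~\ref{sectwo}.  We prove
Theorem~\ref{pairs} in Section~\ref{secpairs}, and end with two
examples.


\section{A one-sided diamond lemma}\label{secdiamond}

We use the following elementary facts about subgroups $A,B,W$ of a
group.  The set $AB$ is a group if and only if $A$ and $B$ permute, and
it consists of $[A:A\cap B]$ left cosets of $B$.  If
$B\le W\subseteq AB$ then $W=(W\cap A)B$ (Dedekind's law).

The next lemma is a variant of Netto's induction \cite{N}; compare
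\cite[\S 2]{KZ} and \cite[\S 2.2]{MP}.  Its hypothesis concerns one
cover at each stage, rather than all pairs of covers.  Conditions of
this kind also appear in the work of Schweig and Woodroofe on
shellability \cite{SW}.

\begin{lemma}\label{dl}
Let $H$ be a subgroup of finite index in $G$.  Suppose that each group
$K$ with $H\le K<G$ has a cover which permutes with every cover of $K$.
Then $(G,H)$ has the Jordan property.
\end{lemma}

\begin{proof}
We use induction on $[G:H]$, the case $H=G$ being trivial.  For each
cover $B$ of $H$, the pair $(G,B)$ has the Jordan property by
induction.  So all maximal chains which begin with $H<B$ have the same
multiset of indices, say $S(B)$.  Let $A$ be a cover of $H$ which
permutes with every cover.  It suffices to show that $S(B)=S(A)$ for
each cover $B\ne A$.

Here $A\cap B=H$ and $AB$ is a group, so
\[
[AB:B]=[A:H]\quad\text{and}\quad [AB:A]=[B:H].
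\]
Any group $W$ between $B$ and $AB$ equals $(W\cap A)B$, and $W\cap A$
is $H$ or $A$.  Hence $AB$ is a cover of $B$, and by symmetry it is a
cover of $A$.  Continuing $H<A<AB$ and $H<B<AB$ by the same maximal
chain from $AB$ to $G$, we find that $S(A)=S(B)$.
\end{proof}


\section{Transitive quasi-Hamiltonian subgroups}\label{secquasi}

In this setting every cover has the property required in
Lemma~\ref{dl}.  As in \cite[\S 3]{KZ}, one sees this by intersecting
with $I$.

\begin{proof}[Proof of Proposition~\ref{quasi}]
Let $A$ and $B$ be groups between $H$ and $G$.  Since $G=HI$, we have
$A=H(A\cap I)$ and $B=H(B\cap I)$.  Therefore
\[
AB=A(B\cap I)=H(A\cap I)(B\cap I).
\]
The right side is symmetric in $A$ and $B$, because $I$ is
quasi-Hamiltonian.  Thus $AB=BA$, and Lemma~\ref{dl} applies.
\end{proof}


\section{Elements with at most two cycles}\label{sectwo}

Throughout this section, $H$ has finite index in $G$, and $g\in G$ has
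at most two cycles on $G/H$.  For $H\le A\le G$, the natural map
$G/H\to G/A$ is surjective and commutes with $g$, so $g$ also has at
most two cycles on $G/A$.

\begin{lemma}\label{core}
If $H\le A\le G$ and $[A:H]>2$, then $\Core_G(A)\not\le H$.
\end{lemma}

\begin{proof}
Put $k=[A:H]$, and let $m$ be the order of $g$ as a permutation of
$G/A$.  If $g$ has one cycle on $G/A$, then $G/H$ has $km>2m$ points,
so some cycle on $G/H$ is longer than $m$.  If $g$ has two cycles on
$G/A$, of lengths $a$ and $b$, then their preimages must be the two
cycles on $G/H$, so the order of $g$ on $G/H$ is $\lcm(ka,kb)=km$.
Either way, $g^m$ lies in $\Core_G(A)$ and moves a point of $G/H$.
But a normal subgroup of $G$ contained in $H$ fixes every point of
$G/H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Suppose that some cover $A$ of $H$ has $[A:H]>2$, and put
$N=\Core_G(A)$.  By Lemma~\ref{core} we have $H<HN\le A$, so $A=HN$.
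Then $AB=NB=BN=BA$ for every group $B$ containing $H$.

Otherwise $H$ has index $2$ in each of its covers, so all of them lie
in the normalizer $N_G(H)$.  The covers of $H$ are then the preimages
of the subgroups of prime order in $P:=N_G(H)/H$.  Thus the finite
group $P$ is nontrivial and has no subgroup of odd prime order.  By
Cauchy's theorem it is a $2$-group, so it has a central subgroup of
order $2$.  The preimage of this subgroup is a cover of $H$ which is
normalized by every cover, and hence permutes with every cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $H\le K<G$ then $g$ has at most two cycles on $G/K$, so
Proposition~\ref{key} applies to $(G,K)$.  This is the hypothesis of
Lemma~\ref{dl}.
\end{proof}

\begin{remark}
The induction in Lemma~\ref{dl} proves slightly more.  Any two maximal
chains are linked by a sequence of moves, each of which replaces a
segment $K<A<L$ by a segment $K<B<L$ with $L=AB$.  Each such move
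interchanges two adjacent indices.
\end{remark}


\section{Pairs of maximal subgroups}\label{secpairs}

Theorem~\ref{pairs} also follows from Lemma~\ref{core}.  The comparison
of cores below is in the spirit of Fried's argument on the reducibility
of polynomials with separated variables \cite{F}.

\begin{proof}[Proof of Theorem~\ref{pairs}]
Since $H$ contains a point stabilizer, some element of $G$ has at most
two cycles on $G/H$.  Assume that (\ref{pairs}.1) fails.  After
possibly interchanging $A$ and $B$, there is a group $C$ with
\[
H<C\le A\quad\text{and}\quad CB\ne G.
\]
Indeed, if $AB\ne G$ we take $C=A$; and any $C$ strictly between $H$
and $A$ will do, since $CB\cap A=C$.  As $C\cap B=H$ and $B$ is
maximal, $C$ and $B$ generate $G$.  In particular $CB$ is not a group.

Put $M=\Core_G(C)$ and $N=\Core_G(B)$.  The group $MB$ lies in
$CB\ne G$, so it equals $B$, and thus $M\le C\cap B=H$.  If
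$N\not\le A$ then $G=AN$, so $B=HN$ by Dedekind's law, and $CB=CN$
would be a group.  Thus $N\le A\cap B=H$.

Lemma~\ref{core} now gives $[C:H]=[B:H]=2$.  So $H$ is normal in
$\langle C,B\rangle=G$, and $G/H$ is generated by two distinct
involutions.  It is therefore dihedral, of order $2r$ say.  For each
divisor $d$ of $r$, the group $B/H$ and the rotation subgroup of order
$d$ generate a group of order $2d$.  Since $B$ is maximal, $r$ is
prime.  Finally $[G:C]=r$ forces $A=C$, and (\ref{pairs}.2) holds.
\end{proof}


\section{Examples}

Let $G$ be dihedral of order $2r$, with $r$ an odd prime, and let
$H=1$.  A rotation of order $r$ has two cycles on $G/H$.  No two of the
$r$ subgroups of order $2$ permute, which is the exception
(\ref{pairs}.2).  Our proof of Theorem~\ref{main} never compares two of
these subgroups directly.  It compares each of them with the rotation
subgroup, which is the cover furnished by Proposition~\ref{key}.

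The bound of two cycles is sharp, by the following example from
\cite[\S 6]{KZ}.  Let $G=S_4$ and $H=\langle(1\,2)\rangle$.  A
$4$-cycle has three cycles on $G/H$, and there are maximal chains of
lengths $2$ and $3$ between $H$ and $G$.  The covers of $H$ are
$\langle(1\,2),(3\,4)\rangle$ and two copies of $S_3$.  Each $S_3$ has
trivial core and contains $H$ with index $3$, and no two distinct
covers permute.  So the conclusions of Lemma~\ref{core} and
Proposition~\ref{key} both fail here.


\end{document}
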